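\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bbR}{\mathbb{R}}

\begin{document}
\title{A Short Proof for Submodular Function Maximization\\under Linear Packing Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the maximization of a monotone submodular function under $m$ linear packing constraints of width $W$. Azar and Gamzu proved that this problem has a deterministic combinatorial $\Omega(1/m^{1/W})$-approximation, by following a multiplicative updates algorithm through all of its iterations.

We give a simpler proof. The constraints are replaced by one cost function, and the algorithm always moves to the one-element extension with the best ratio of total value to total cost. The analysis examines a single step of this process and needs one short lemma. It covers every $m$ and every real $W \geq 1$, and gives the ratio $1/(2em^{1/W})$ with $O(n^2)$ value queries. The same lemma also yields the sharper guarantees known for large width and for binary matrices.
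\end{abstract}

\section{Introduction}
For a set function $f$ on $[n] = \{1,\ldots,n\}$, write $f_S(j) = f(S \cup \{j\}) - f(S)$. The function is \emph{submodular} if $f_S(j) \geq f_T(j)$ whenever $S \subseteq T$ and $j \notin T$, and \emph{monotone} if $f_S(j)$ is never negative. Throughout, $f$ is monotone and submodular, satisfies $f(\emptyset) = 0$, and is given by a value oracle.

Our problem is specified by such a function, a nonzero matrix $A \in [0,1]^{m \times n}$ and a vector $b \in [1,\infty)^m$. A set $S$ is \emph{feasible} if its characteristic vector satisfies $Ax_S \leq b$, and we seek a feasible set of maximum value. The \emph{width} of the instance is $W = \min\{b_i/A_{ij} : A_{ij} > 0\} \geq 1$.

\medskip \noindent {\bf Previous work.}
Greedy methods give the ratio $1 - 1/e$ under a cardinality constraint~\cite{NWF78} and under one packing constraint~\cite{S04}. With many constraints and a linear objective, randomized rounding gives $\Omega(1/m^{1/W})$~\cite{RT87,S99}. Azar and Gamzu~\cite{AG12} obtained the latter ratio for submodular objectives with a deterministic combinatorial algorithm.

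Their algorithm keeps a weight for each constraint, selects elements by weighted size per unit of marginal value, and stops when the total weight passes a threshold. The proof shows that this stopping rule protects feasibility, and distinguishes the ways in which the run can end. In the main case it bounds the optimum at every iteration, turns these bounds into a multiplicative recurrence for the total weight, unrolls the recurrence, and estimates the resulting sum by an integral. We know of no simpler proof in the literature.

\medskip \noindent {\bf Our contribution.}
We prove the main theorem of~\cite{AG12} from first principles, in the following explicit form.

\begin{theorem} \label{th:main}
Monotone submodular maximization under $m$ linear packing constraints of width $W$ can be approximated within a factor of $1/(2em^{1/W})$ in deterministic polynomial time.
\end{theorem}

The algorithm is combinatorial and, like the original, makes $O(n^2)$ value queries. The constant is slightly better than the $1/(2em^{1/W}+2)$ given by the original analysis.

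The simplification comes from ranking whole sets instead of elements. We define a cost for which every set of cost below $1$ is feasible, and call value divided by cost the \emph{density}. Let $v$ be the optimum divided by $em^{1/W}$. A set of value below $v$ and density at least $v$ is then feasible, and by averaging it has an extension of density at least $v$. So if we always take the densest extension, we stay feasible until the step at which the value reaches $v$. The algorithm does not need to know $v$. Since it optimizes the very quantity that the proof has to control, nothing is accumulated over the iterations. The recurrence, the integral estimate, the stopping rule and the termination cases all disappear.

The ingredients that remain are known. Our cost is a normalized logarithm of the total weight in~\cite{AG12}, where the averaging over an optimal solution also appears. Keeping such a soft maximum in step with the objective is Young's method for fractional packing and covering~\cite{Y01}, which grew out of~\cite{Y95}. Our Lemma~\ref{lem:cost} is his smoothness calculation, with a chord bound in place of a small step size. Comparing with the best singleton is the usual device for a knapsack constraint~\cite{KMN99}.

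Two further results of~\cite{AG12} follow with little extra work. Neither is needed for Theorem~\ref{th:main}. We do not treat the column-sparse result of that paper.

\begin{theorem} \label{th:wide}
If $0 < \epsilon \leq 1/3$ and $W \geq \max\{\ln m/\epsilon^2, 1/\epsilon\}$, then the factor in Theorem~\ref{th:main} can be replaced by $(1-3\epsilon)(1-1/e)$.
\end{theorem}

\begin{theorem} \label{th:binary}
If $A$ is binary and $b$ is integral, then the factor in Theorem~\ref{th:main} can be replaced by $1/(2em^{1/(W+1)})$.
\end{theorem}

\noindent {\bf Other related work.}
The algorithm of Azar and Gamzu has been adapted, for large width, to non-monotone functions~\cite{SZZZ22} and to symmetric functions~\cite{WZSZ24}. The first of these papers also describes it as a greedy algorithm for a knapsack with changing costs and budget. Chekuri, Jayram and Vondr\'ak~\cite{CJV15} developed multiplicative updates for the multilinear relaxation. Ene, Nguyen and Vladu~\cite{ENV19} solve that relaxation in parallel by guessing the optimum and comparing the growth of a soft maximum with that of the objective. The last two methods produce fractional solutions, which must then be rounded.

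\section{Submodular Maximization with General Packing Constraints} \label{sec:general}
This section presents the algorithm and proves Theorem~\ref{th:main}. We then obtain Theorem~\ref{th:wide} by changing the cost function.

\subsection{The algorithm}
Put $a_{ij} = WA_{ij}/b_i \in [0,1]$, and let $\ell_i(S) = \sum_{j \in S} a_{ij}$ be the \emph{load} of $S$ on constraint $i$. A set is feasible exactly when all its loads are at most $W$. For a base $r > 1$, define the \emph{cost} of $S$ by
\[
c(S) = \frac{1}{W} \ln\left(\frac{1}{m} \sum_{i=1}^m r^{\ell_i(S)}\right) .
\]
The cost is monotone and $c(\emptyset) = 0$. The \emph{density} of $S$ is $f(S)/c(S)$, taken to be $\infty$ when $c(S) = 0$. Thus $S$ has density at least $v$ if and only if $v\,c(S) \leq f(S)$.

\begin{algorithm}[H]
\caption{Densest Extension} \label{alg:main}
\begin{algorithmic}[1]
\Require An instance $(A,b,f)$ and a cost function $c$
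\Ensure A feasible set
\State $S_0 \gets \emptyset$
\For{$t \gets 1$ to $n$}
  \State $S_t \gets$ a densest set of the form $S_{t-1} \cup \{j\}$ with $j \notin S_{t-1}$
\EndFor
\State \Return a most valuable feasible set among $S_0,\ldots,S_n$ and $\{1\},\ldots,\{n\}$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}
Let $S^*$ be an optimal solution, and write $c_S(j) = c(S \cup \{j\}) - c(S)$. We use two immediate consequences of monotonicity and submodularity. One is $f(S \cup \{j\}) \leq f(S) + f(\{j\})$. The other, obtained by adding the elements of $S^* \setminus S$ to $S$ one at a time, is
\begin{equation} \label{eq:value}
\sum_{j \in S^* \setminus S} f_S(j) \geq f(S \cup S^*) - f(S) \geq f(S^*) - f(S) .
\end{equation}

\noindent {\bf Correctness.}
The empty set and all singletons are feasible, so the last line returns a feasible set. The algorithm uses $O(n^2)$ value queries and $O(mn^2)$ operations, where a real power or logarithm counts as one operation. The algorithm of~\cite{AG12} also uses real powers. Appendix~\ref{app:bits} explains why finite precision suffices.

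\medskip \noindent {\bf Approximation.}
We need one fact about the cost, a counterpart of~\eqref{eq:value}.

\begin{lemma} \label{lem:cost}
Every set $S$ satisfies $\sum_{j \in S^* \setminus S} c_S(j) \leq r - 1$.
\end{lemma}
\begin{proof}
Let $p_i$ be proportional to $r^{\ell_i(S)}$, with $\sum_i p_i = 1$. For $j \notin S$,
\[
W c_S(j) = \ln \sum_{i} p_i r^{a_{ij}} \leq \sum_{i} p_i (r^{a_{ij}} - 1) \leq (r-1) \sum_{i} p_i a_{ij} ,
\]
because $\ln y \leq y - 1$ and, by convexity, $r^a - 1 \leq (r-1)a$ for $a \in [0,1]$. Sum over $j \in S^* \setminus S$ and use $\ell_i(S^*) \leq W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Run the algorithm with $r = em^{1/W}$. Let $v = f(S^*)/r$, which we may assume is positive. Let $S = S_t$ be the last of the sets $S_0,\ldots,S_n$ that satisfies
\begin{equation} \label{eq:last}
v\,c(S) \leq f(S) < v .
\end{equation}
The empty set satisfies this and $[n]$ does not, so $t$ exists and $t < n$. Since $c(S) < 1$, every constraint $i$ has
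\begin{equation} \label{eq:strict}
r^{\ell_i(S)} \leq m e^{W c(S)} < m e^W = r^W ,
\end{equation}
so $S$ is feasible. By~\eqref{eq:value}, \eqref{eq:last} and Lemma~\ref{lem:cost},
\[
\sum_{j \in S^* \setminus S} f_S(j) \geq rv - f(S) > (r-1)v \geq \sum_{j \in S^* \setminus S} v\,c_S(j) .
\]
Hence $v\,c_S(j) < f_S(j)$ for some $j \notin S$. Adding this to the left inequality of~\eqref{eq:last} shows that $S \cup \{j\}$ has density at least $v$, and therefore so does the densest extension $S_{t+1}$. As $S_{t+1}$ fails~\eqref{eq:last}, we must have $f(S_{t+1}) \geq v$. Thus either $S$ or the singleton $S_{t+1} \setminus S$ has value at least $v/2 = f(S^*)/(2em^{1/W})$, and both are feasible candidates in the last line of the algorithm.
\end{proof}

\noindent {\bf Large width.}
The proof of the main theorem is now complete. For Theorem~\ref{th:wide}, define $c$ with the base $r = 1 + \epsilon$, and run Algorithm~\ref{alg:main} with the cost $q(S) = 1 - e^{-c(S)/\epsilon}$ in place of $c$.

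\begin{lemma} \label{lem:wide}
In this run, $f(S_t) \geq q(S_t) f(S^*)$ for every $t$.
\end{lemma}
\begin{proof}
The assertion is that each $S_t$ has density at least $f(S^*)$. In terms of the gap $g(S) = f(S^*) - f(S)$, this property reads $g(S) \leq e^{-c(S)/\epsilon} f(S^*)$. The empty set has it, so it suffices to show that any $S \neq [n]$ with the property has an extension with the property. If $g(S) \leq 0$, every extension works. Otherwise $S^* \setminus S$ is nonempty, and by~\eqref{eq:value} and Lemma~\ref{lem:cost} it contains an element $j$ with $f_S(j) \geq g(S)\,c_S(j)/\epsilon$. Then
\[
g(S \cup \{j\}) \leq \bigl(1 - c_S(j)/\epsilon\bigr) g(S) \leq e^{-c_S(j)/\epsilon} g(S) \leq e^{-c(S \cup \{j\})/\epsilon} f(S^*) . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wide}]
Let $S_t$ be the last feasible set among $S_0,\ldots,S_n$. If $t = n$, it is optimal. Otherwise some load of $S_t$ exceeds $W - 1$, and so
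\[
c(S_t) \geq \Bigl(1 - \frac{1}{W}\Bigr) \ln(1+\epsilon) - \frac{\ln m}{W} \geq (1-\epsilon)\Bigl(\epsilon - \frac{\epsilon^2}{2}\Bigr) - \epsilon^2 \geq \epsilon(1 - 3\epsilon) .
\]
By concavity, $q(S_t) \geq 1 - e^{-(1-3\epsilon)} \geq (1-3\epsilon)(1-1/e)$. Now apply Lemma~\ref{lem:wide}.
\end{proof}

\section{Submodular Maximization with Binary Packing Constraints}
With a binary matrix and integral capacities, a constraint is violated only when its left side reaches $b_i + 1$. Azar and Gamzu exploit this by modifying their algorithm and repeating its analysis. Here it is enough to notice that~\eqref{eq:strict} is strict.

\begin{proof}[Proof of Theorem~\ref{th:binary}]
Increase every $b_i$ by $1$. The width becomes $W + 1$, and the optimum does not decrease. Run Algorithm~\ref{alg:main} on the enlarged instance as in the proof of Theorem~\ref{th:main}, but test feasibility in the last line against the original capacities. That proof provides a set $S_t$ and a singleton, one of which has value at least $f(S^*)/(2em^{1/(W+1)})$. By~\eqref{eq:strict}, the integer $(Ax_{S_t})_i$ is less than $b_i + 1$ for every $i$. Both sets are therefore feasible for the original instance.
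\end{proof}

\appendix
\section{Finite Precision} \label{app:bits}
Suppose that $A$, $b$ and the oracle's answers are rational. We show that the ratio of Theorem~\ref{th:main} is attained, up to a factor of $2$, with polynomially many bit operations.

The cost of a set is zero exactly when all its loads vanish. Otherwise Jensen's inequality and $r \geq e$ give $c(S) \geq \sum_i \ell_i(S)/(mW)$, a positive rational of polynomial length. Evaluating costs to polynomially many bits therefore lets us choose, at each step, an extension whose density is at least $1 - 1/(2n)$ times the best.

Put $v_t = (1 - 1/(2n))^t\,v$, which lies in $[v/2, v]$ for $t \leq n$, and replace~\eqref{eq:last} by $v_t\,c(S_t) \leq f(S_t) < v/2$. As before, the last set $S = S_t$ satisfying this has $t < n$ and cost below $1$, and some $j \notin S$ has $f_S(j) > v\,c_S(j) \geq v_t\,c_S(j)$. Then $S \cup \{j\}$ has density at least $v_t$, so $S_{t+1}$ has density at least $v_{t+1}$ and hence value at least $v/2$. The output thus has value at least $v/4$.

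\end{document}
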